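# The exact convergence rate and the limit law of fast simulated annealing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rubenthaler, Rydén and Wiktorsson studied simulated annealing with acceptance function $1/(1+t/\tau)$ and inverse temperature $n^\alpha$. For $\alpha=1/3$ they bounded the probability of an error larger than $\varepsilon$ by $O(n^{-1/3}\log n)$. We show that this probability has exact order $n^{-\alpha}$ for every $\alpha>0$, and we identify the constant. Near a nondegenerate optimum we also treat shrinking tolerances and find the limit law of the rescaled iterate. For $d\ge2$ and $\alpha<1$ this law is not Gaussian: its density is proportional to $(1+c|y|^d)^{-2}$. For noisy evaluations we improve their rate $n^{-1/4}\log n$ to $n^{-1/2}$.

## 1. Introduction

We wish to maximise a measurable function $\psi$ on $\Theta$ with finite supremum $\psi_{\max}$. Put $h=\psi_{\max}-\psi\ge0$. Let $K$ be a Markov kernel and let $\beta_n>0$. Let $f:[0,\infty)\to(0,1]$ be continuous and non-increasing, with $f(0)=1$ and $f(\infty)=0$.

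From $X_n=x$, the algorithm proposes $y\sim K(x,\cdot)$ and moves there with probability
$$A_n(x,y)=f\big(\beta_n(h(y)-h(x))_+\big).$$
Otherwise it stays at $x$. The law of $X_0$ is arbitrary. We study
$$P_n(\varepsilon)=\mathbb P\big(h(X_n)\ge\varepsilon\big).$$

### Previous results

The paper [1] assumes that $h$ is bounded, that its level sets are regular, and that

**(H)** $\varepsilon_K\lambda\le K(x,\cdot)\le\varepsilon_K^{-1}\lambda$ for all $x$, where $\varepsilon_K>0$ and $\lambda$ is a probability measure with $\lambda(h<\delta)>0$ for all $\delta>0$.

The positivity of $\lambda(h<\delta)$ is implicit in [1], where the proof of Lemma 3.7 divides by it. The main choice in [1] is
$$f(t)=\frac1{1+t/\tau},\qquad \beta_n=n^\alpha\vee1. \tag{F}$$
For (F) with $\alpha<1$, Theorem 3.1 of [1] gives
$$P_n(\varepsilon)=O\big(n^{2\alpha-1}+n^{-\alpha}\log n\big),$$
which is at best $O(n^{-1/3}\log n)$. Section 5 of [1] notes that convergence in law of the rescaled iterate is left untreated.

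The journal version [2] also considers faster cooling, including for $f(t)=e^{-t}$. As I recall its summary in the survey [3], it gives $O(n^{-\gamma})$ for $\beta_n\asymp n^\gamma\log n$ and $0<\gamma\le1$. This is a bound of order $(\log\beta_n)/\beta_n$, and it is the best earlier bound known to me for this algorithm. I could not check it against the texts of [2,3], and nothing below relies on it.

For exponential acceptance and global proposals, Bélisle [4] proved convergence under arbitrarily fast cooling. Gerber and Bornn [5] proved almost sure convergence when $\sum(\log n)/\beta_n<\infty$. On finite spaces, see [6] for generalised acceptance functions and [7] for noisy evaluations. For diffusions with logarithmic cooling, see [8,9].

### What is new

For the algorithm (F), and for every $\alpha>0$, we prove the following.

1. Under (H), $P_n(\varepsilon)\asymp n^{-\alpha}$ whenever $\lambda(h\ge\varepsilon)>0$. There is no logarithm, and $h$ need not be bounded or regular. The upper bound also holds for a class of local proposals.
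2. If $K$ is continuous at the optimum, $n^\alpha P_n(\varepsilon)$ converges to an explicit constant.
3. At a nondegenerate optimum, the rescaled iterate converges in total variation. We also find the asymptotics of $P_n(\varepsilon_n)$ for $\varepsilon_n\to0$.

Most of the results are proved for general $f$ and $\beta_n$.

These results describe the annealing chain itself. Under (H), the algorithm that never accepts a worse point converges geometrically at fixed $\varepsilon$, as in pure random search [10]. We do not claim that annealing beats it.

The proofs use the standard ideas of drift and regeneration [11], the "single big jump" principle for heavy tails, and the view of acceptance as a random threshold (compare [5]). The balance of probability flow across a level set is taken from Lemma 3.7 of [1].

## 2. Results

### 2.1 Fixed tolerance

We replace (H) by a descent condition.

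**(D)** For every $\delta>0$ there are $m\ge1$ and $q\in(0,1]$ with the following property. Start the $K$-chain at any $x$ with $h(x)\ge\delta$. With probability at least $q$, it enters $\{h<\delta\}$ within $m$ steps without increasing $h$ on the way.

Condition (H) gives (D) with $m=1$ and $q=\varepsilon_K\lambda(h<\delta)$. Unlike (H), condition (D) allows proposals of short range.

For $p\ge1$ put $w_p(b)=\sup_{0\le s\le1}s^pf(bs)$.

**Theorem 1.** Assume (D). Let $0<\delta<\varepsilon$, put $\ell=\varepsilon-\delta$, and let $m,q$ correspond to $\delta$. For every schedule, every $p\ge1$ and every $n$,
$$P_n(\varepsilon)\le\Big(1-\frac q2\Big)^{\lfloor n/m\rfloor}+\Big(\frac{2pm}q\Big)^{p-1}\sum_{j=0}^{n-1}\Big(1-\frac q2\Big)^{\lfloor(n-1-j)/m\rfloor}w_p(\ell\beta_j). \tag{1}$$

Recall that $f$ is *regularly varying of index $-\gamma$* if $f(ct)/f(t)\to c^{-\gamma}$ as $t\to\infty$, for every $c>0$. We always take $\gamma>0$. In (F), $\gamma=1$.

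**Corollary 2.** Assume (D) and $\beta_n\to\infty$, and fix $\varepsilon>0$.

(a) $P_n(\varepsilon)\to0$.

(b) If $\beta_{n+1}/\beta_n\to1$, then $P_n(\varepsilon)=O\big(\beta_n^{-1}\int_0^{\beta_n}f\big)$.

(c) If moreover $f$ is regularly varying, then $P_n(\varepsilon)=O(f(\beta_n))$. If in addition (H) holds and $\lambda(h\ge\varepsilon)>0$, then $P_n(\varepsilon)\asymp f(\beta_n)$.

Part (b) implies Theorem 3.1 of [1] for every $f$ allowed there, with the first term of that bound deleted. That term was responsible for the exponent $1/3$.

For the exact constant we need continuity at the optimum. Below, $\|\cdot\|$ is the total variation norm.

**(C)** There is a probability measure $\nu$ such that $\sup_{h(x)<\eta}\|K(x,\cdot)-\nu\|\to0$ as $\eta\downarrow0$.

Let $Q$ be the greedy kernel, which accepts a proposal $y$ exactly when $h(y)\le h(x)$. Its mean entrance time into $\{h<\varepsilon\}$ is
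$$t_\varepsilon(y)=\sum_{i\ge0}Q^i(y,\{h\ge\varepsilon\}).$$
This is a bounded function of $y$ under (D).

**Theorem 3 (exact rate).** Assume (D) and (C). Let $f$ be regularly varying of index $-\gamma$, and suppose $\beta_n\to\infty$ and $\beta_{n+1}/\beta_n\to1$. Then for every $\varepsilon>0$,
$$\lim_{n\to\infty}\frac{P_n(\varepsilon)}{f(\beta_n)}=\int_{\{h\ge\varepsilon\}}\frac{t_\varepsilon(y)}{h(y)^\gamma}\,\nu(dy).$$
If $\nu(h>0)>0$, the event $\{h(X_n)\to0\}$ has probability one when $\sum f(\beta_n)<\infty$, and probability zero otherwise.

For example, for (F) with independent proposals $K(x,\cdot)=\nu$,
$$n^\alpha P_n(\varepsilon)\longrightarrow\frac{\tau}{\nu(h<\varepsilon)}\int_{\{h\ge\varepsilon\}}\frac{d\nu}h .$$

### 2.2 The limit law

We now take $\Theta\subset\mathbb R^d$ with a unique nondegenerate interior optimum. An affine change of coordinates puts it in the following form.

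**(M)** The origin is interior to $\Theta$, $h$ is $C^2$ near $0$, and $h(x)=|x|^2+o(|x|^2)$. For every $r>0$, $\inf_{|x|\ge r}h(x)>0$. On some ball $B$ around $0$, each $K(x,\cdot)$ has a density $k(x,\cdot)$. The function $k$ is bounded on $\Theta\times B$ and continuous at $(0,0)$, and $k_0=k(0,0)>0$.

Under (C) and (M) we have $\nu=K(0,\cdot)$. Let $\omega$ be the volume of the unit ball, and put
$$r_n=\int f(\beta_nh)\,d\nu,\qquad \rho_n=r_n+\frac1n,\qquad s_n=\Big(\frac{\rho_n}{k_0}\Big)^{1/d},\qquad I=\int_{\mathbb R^d}f(|y|^2)\,dy.$$
Thus $r_n$ is the probability of leaving the optimum at step $n$.

For $a\in[0,\infty]$ and $0\le t<1+a$ put
$$\mu(t)=\frac a{1+a-t},$$
with $\mu\equiv1$ if $a=\infty$. Let $S\le1+a$ be a random variable with $\mathbb P(S>t)=\exp(-\int_0^t\mu)$ for $0\le t<1+a$. So $S=1$ if $a=0$, and $S$ is standard exponential if $a=\infty$.

When $I<\infty$ and $a>0$, define a law $\Pi_{f,a}$ as follows. Put $b(t)=(I/\mu(t))^{2/d}$. Draw $S$, and then draw a point with density $f(b(S)|y|^2)/\mu(S)$. As $t$ decreases from $S$ to $0$, let the point jump from $x$ into $dy$ at rate $J_t(x,y)\,dy$, where
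$$J_t(x,y)=f\big(b(t)(|y|^2-|x|^2)_+\big)-f\big(b(t)|y|^2\big).$$
We show in Section 6.2 that this process does not explode. Let $\Pi_{f,a}$ be its law at $t=0$.

**Theorem 4 (limit law).** Assume (D), (C), (M) and $\mathbb P(X_0=0)=0$, and let $f$ be convex. Suppose that $\beta_n\uparrow\infty$, $\beta_{n+1}/\beta_n=1+O(1/n)$, and $nr_n\to a\in[0,\infty]$. Then the law of $X_n/s_n$ converges in total variation.

(i) If $I=\infty$ or $a=0$, the limit has density $\mathbb E\big[Se^{-S\omega|y|^d}\big]$. This equals $(1+\omega|y|^d)^{-2}$ if $a=\infty$, and $e^{-\omega|y|^d}$ if $a=0$.

(ii) If $I<\infty$ and $a>0$, the limit is $\Pi_{f,a}$. For $a=\infty$, this is the unique stationary law of the jump process with rates $f(I^{2/d}(|y|^2-|x|^2)_+)\,dy$. For $a=\infty$ and $f(t)=e^{-t}$, it has the Gaussian density $e^{-\pi|y|^2}$.

The limit for $a=0$ is the classical one for pure random search.

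For (F), write $T_n=\tau n^{-\alpha}$. Here $I=\infty$ exactly when $d\ge2$, and the theorem applies for every $d$ and every $\alpha>0$:

| Dimension | Asymptotic value of $r_n$ | Order of $s_n$ |
|---|---|---|
| $d=1$ | $\pi k_0T_n^{1/2}$ | $n^{-\min(\alpha/2,\,1)}$ |
| $d=2$ | $\pi k_0T_n\log(1/T_n)$ | $(n^{-\alpha}\log n+n^{-1})^{1/2}$ |
| $d\ge3$ | $T_n\int h^{-1}d\nu$ | $n^{-\min(\alpha,1)/d}$ |

The next theorem covers tolerances between those of Theorems 3 and 4.

**Theorem 5 (shrinking tolerance).** Assume (D), (C), (M) and (F). If $\varepsilon_n\to0$ and $\varepsilon_n^{d/2}/(r_n+n^{-1}\log n)\to\infty$, then
$$P_n(\varepsilon_n)\sim\frac{\tau n^{-\alpha}}{\nu(h<\varepsilon_n)}\int_{\{h\ge\varepsilon_n\}}\frac{d\nu}h .$$

In the range $0<\alpha<1$ of [1], the second condition says simply that $\varepsilon_n/s_n^2\to\infty$. In that range, Theorems 3–5 therefore cover all scales of tolerance.

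### 2.3 Noisy evaluations and exponential acceptance

Suppose that the proposal $Z_n$ is instead accepted with probability $f(\beta_n(h(Z_n)-h(X_n)+\zeta_n)_+)$, where the error satisfies
$$\mathbb E\big[|\zeta_n|^p\mid\text{past},Z_n\big]\le\sigma_n^p.$$

**Theorem 6.** Let $0<\delta<\varepsilon$ and suppose $K(x,\{h<\delta\})\ge q>0$ for all $x$. Then (1) holds for the noisy chain with $m=1$ and with $w_p(\ell\beta_j)$ replaced by $w_p(\ell\beta_j/2)+(2\sigma_j/\ell)^p$.

Hypothesis 4 of [1] gives $p=1$ and $\sigma_n=O(N_n^{-1/2})$, where $N_n$ is the sample size. For (F) and $N_n\asymp n^c$ with $c>0$, we obtain
$$P_n(\varepsilon)=O(n^{-\alpha}+N_n^{-1/2}).$$
The coupling assumption of [1] (Hypothesis 5) is not needed.

- With $N_n\asymp n$ and $\alpha=1/2$, the rate is $n^{-1/2}$. Theorem 4.1 of [1] gives at best $n^{-1/4}\log n$.
- With $N_n\asymp n^{2\alpha}$, the rate in terms of the total cost $W=\sum_{j\le n}N_j$ is $W^{-\alpha/(2\alpha+1)}$. Every exponent below $1/2$ is attained, compared with the rate $W^{-1/8}\log W$ in [1].

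The term $N_n^{-1/2}$ cannot be improved under that hypothesis alone. An estimator that returns a constant function with probability $N_n^{-1/2}$, and is otherwise exact, satisfies it for bounded $\psi$. This estimator causes any proposal to be accepted with at least that probability.

For the classical acceptance function, polynomial cooling gives a stretched exponential rate.

**Proposition 7.** Assume (H), that $h$ is bounded, and that $\lambda(h=t)=0$ for all $t$. Let $f(t)=e^{-t}$, $\beta_n\to\infty$ and $\beta_{n+1}-\beta_n\to0$. If $\varepsilon>0$ and $\lambda(\varepsilon\le h<\varepsilon+\eta)>0$ for every $\eta>0$, then
$$\beta_n^{-1}\log P_n(\varepsilon)\to-\varepsilon.$$

## 3. Drift estimates

The noiseless chain accepts every proposal that does not increase $h$. Hence (D) gives, for any schedule,
$$\mathbb P\big(h(X_j)\ge\delta\text{ for all }n\le j\le n+m\ \big|\ X_0,\dots,X_n\big)\le1-q. \tag{2}$$

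**Proof of Theorem 1.** Put
$$v(x)=1\wedge\frac{(h(x)-\delta)_+}\ell,\qquad D_j=1\wedge\frac{(h(X_{j+1})-h(X_j))_+}\ell .$$
Then $v(X_{j+1})\le v(X_j)+D_j$. Conditioning on the current state and the proposal gives
$$\mathbb ED_j^p\le\sup_{\Delta\ge0}(1\wedge\Delta/\ell)^pf(\beta_j\Delta)=w_p(\ell\beta_j).$$
Let $E$ be the event in (2). Since $v=0$ on $\{h<\delta\}$,
$$v(X_{n+m})\le v(X_n)\mathbf 1_E+\sum_{j=n}^{n+m-1}D_j. \tag{3}$$

Take $\theta=q/(2p)$. By convexity, $(x+y)^p\le(1-\theta)^{1-p}x^p+\theta^{1-p}y^p$ for $x,y\ge0$. Also $(1-\theta)^{p-1}\ge1-q/2$ and $1-q\le(1-q/2)^2$. So (2), (3) and Hölder's inequality give
$$\mathbb Ev(X_{n+m})^p\le\Big(1-\frac q2\Big)\mathbb Ev(X_n)^p+\Big(\frac m\theta\Big)^{p-1}\sum_{j=n}^{n+m-1}w_p(\ell\beta_j).$$
Iterate this backwards in blocks of length $m$, and use $\mathbf 1_{\{h\ge\varepsilon\}}\le v^p\le1$. ∎

**Proof of Corollary 2.** Put $\phi(b)=b^{-1}\int_0^bf$. Since $tf(t)\le\int_0^tf$, we have $w_1\le\phi$. Also $\phi(b)\to0$ as $b\to\infty$. This gives (a).

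If $c_n>0$ and $c_{n+1}/c_n\to1$, then for every $\theta\in(0,1)$,
$$\theta^n+\sum_{j<n}\theta^{n-j}c_j=O(c_n). \tag{4}$$
The function $\phi$ is non-increasing and $b\phi(b)$ is non-decreasing. So $\phi(\ell b)\asymp\phi(b)$, and (4) applies to $c_n=\phi(\beta_n)$. This gives (b).

For (c), take $p>\max(1,\gamma)$. A locally bounded, regularly varying function of positive index is asymptotic to its running supremum [12, Theorem 1.5.3]. Applied to $t^pf(t)$, this gives $w_p(b)\sim f(b)$. Now apply (4) to $c_n=f(\beta_n)$.

For the lower bound, (H) gives, for any $M>\varepsilon$,
$$P_{n+1}(\varepsilon)\ge\varepsilon_K\,\lambda(\varepsilon\le h<M)\,f(M\beta_n). \tag{5}$$
Choose $M$ so that the measure on the right is positive. ∎

**Proof of Theorem 6.** Put $\Delta=h(Z_n)-h(X_n)$. Call the decision *wrong* if it accepts when $\Delta>0$ or rejects when $\Delta<0$. Redefine
$$D_n=(1\wedge|\Delta|/\ell)\,\mathbf 1_{\{\text{wrong}\}}.$$
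Then $v(X_{n+1})\le\min\{v(X_n),v(Z_n)\}+D_n$. So (3) holds with $m=1$ and $E=\{h(Z_n)\ge\delta\}$, an event of conditional probability at most $1-q$.

Split according to whether $|\zeta_n|\ge|\Delta|/2$. By Markov's inequality, a wrong decision has conditional probability at most $f(\beta_n|\Delta|/2)+(2\sigma_n/|\Delta|)^p$. Therefore
$$\mathbb ED_n^p\le w_p(\ell\beta_n/2)+(2\sigma_n/\ell)^p.$$
The rest of the proof of Theorem 1 is unchanged. ∎

**Proof of Proposition 7.** The lower bound follows from (5) by letting $M\downarrow\varepsilon$.

For the upper bound, fix $\theta\in(0,1)$ and $\delta\in(0,\varepsilon)$. Put $V_n=\exp(\theta\beta_n(h-\delta)_+)$ and $q=\varepsilon_K\lambda(h<\delta)$. After a proposal in $\{h<\delta\}$, the new state has $V_n=1$. Accepted uphill moves from $x$ contribute to the expectation of $V_n(X_{n+1})$ at most
$$V_n(x)\,\varepsilon_K^{-1}\int_{\{h(y)>h(x)\}}e^{-(1-\theta)\beta_n(h(y)-h(x))}\lambda(dy).$$
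The integral tends to zero uniformly in $x$, because the distribution function of $h$ under $\lambda$ is uniformly continuous. No other outcome increases $V_n$. Since $V_{n+1}/V_n\to1$ uniformly,
$$\mathbb EV_{n+1}(X_{n+1})\le(1-q+o(1))\,\mathbb EV_n(X_n)+1+o(1).$$
So $\mathbb EV_n(X_n)$ is bounded, and $P_n(\varepsilon)=O(e^{-\theta(\varepsilon-\delta)\beta_n})$. Let $\theta\uparrow1$ and $\delta\downarrow0$. ∎

## 4. Proof of Theorem 3

Put $\delta=\varepsilon/2$. We decompose according to the last visit to $\{h<\delta\}$. For $i\ge0$ let
$$E_{n,i}=\{h(X_{n-i-1})<\delta,\quad h(X_j)\ge\delta\text{ for }n-i\le j\le n,\quad h(X_n)\ge\varepsilon\}.$$
For fixed $L$ and $n\ge L$, (2) gives
$$0\le P_n(\varepsilon)-\sum_{i<L}\mathbb P(E_{n,i})\le P_{n-L}(\delta)(1-q)^{\lfloor L/m\rfloor}.$$
By Corollary 2(c), $\limsup_nP_{n-L}(\delta)/f(\beta_n)$ is bounded independently of $L$. It therefore suffices to prove, for each fixed $i$, that
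$$\frac{\mathbb P(E_{n,i})}{f(\beta_n)}\to\int_{\{h\ge\varepsilon\}}h(y)^{-\gamma}\,Q^i(y,\{h\ge\varepsilon\})\,\nu(dy). \tag{6}$$

Write $j=n-i-1$. On $E_{n,i}$, one of the last $i+1$ steps increases $h$ by at least $\delta/(i+1)$. Hence $\mathbb P(E_{n,i}\mid X_j=x)=O(f(\beta_n))$, uniformly in $x$. By Corollary 2(a) there are $\eta_n\to0$ with $\mathbb P(h(X_j)\ge\eta_n)\to0$. So only starting points with $h(x)<\eta_n$ matter in (6).

For these points, and for large $n$,
$$\frac{\mathbb P(E_{n,i}\mid X_j=x)}{f(\beta_n)}=\int_{\{h\ge\delta\}}\frac{A_j(x,y)}{f(\beta_n)}\,\varphi_n(y)\,K(x,dy).$$
Here $\varphi_n(y)$ is the probability, given $X_{n-i}=y$, of staying in $\{h\ge\delta\}$ and being in $\{h\ge\varepsilon\}$ at time $n$.

The ratio inside the integral lies between
$$\frac{f(\beta_jh(y))}{f(\beta_n)}\quad\text{and}\quad\frac{f(\beta_j(h(y)-\eta_n))}{f(\beta_n)}.$$
Both are uniformly bounded on $\{h\ge\delta\}$, and both tend to $h(y)^{-\gamma}$. By (C), replacing $K(x,\cdot)$ by $\nu$ changes the integral by $o(1)$, uniformly in these $x$.

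Finally, $A_n(x,y)\to\mathbf 1_{\{h(y)\le h(x)\}}$ pointwise. Dominated convergence and induction on $i$ give $\varphi_n(y)\to Q^i(y,\{h\ge\varepsilon\})$. The constraint of staying in $\{h\ge\delta\}$ disappears in the limit because $h$ is non-increasing along the greedy chain. One more application of dominated convergence proves (6).

If $\sum f(\beta_n)<\infty$, the Borel–Cantelli lemma gives $h(X_n)\to0$ almost surely.

Suppose instead that $\sum f(\beta_n)=\infty$, and choose $0<\varepsilon<M$ with $\nu(\varepsilon\le h<M)>0$. On the event $\{h(X_n)\to0\}$, condition (C) shows that the conditional probability of $h(X_{n+1})\ge\varepsilon$ given the past is eventually at least $cf(\beta_n)$, with $c>0$. By Lévy's conditional Borel–Cantelli lemma, $h(X_n)\ge\varepsilon$ infinitely often, almost surely on that event. So the event is null. ∎

## 5. Estimates near the optimum

From now on assume (D), (C), (M), that $f$ is convex, and that $\beta_n\to\infty$. By Corollary 2(a), $X_n\to0$ in probability. Put
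$$\kappa=d/2,\qquad F(u)=\nu(h<u),\qquad R(\beta)=\int f(\beta h)\,d\nu.$$
Let $\xi>0$ be a random variable with $\mathbb P(\xi>t)=f(t)$. Then $R(\beta)=\mathbb EF(\xi/\beta)$ and $I=\omega\,\mathbb E\xi^\kappa$.

**Lemma 8.**

(a) We have $K(x,\{h<u\})\le Cu^\kappa$ for all $x$ and $u>0$, and $K(x,\{h<u\})\sim k_0\omega u^\kappa$ as $(x,u)\to(0,0)$. On some interval $(0,u_0)$, the image of $K(x,\cdot)$ under $h$ has density at most $Cu^{\kappa-1}$, uniformly in $x$.

(b) As $\beta\to\infty$, $\beta^\kappa R(\beta)\to k_0I\in(0,\infty]$. Also $f(\beta u)\le R(\beta)/F(u)$. For $\beta<\beta'$,
$$0\le R(\beta)-R(\beta')\le C(\beta'/\beta-1)R(\beta).$$

(c) Let $x_n\to0$, $c_n>0$ and $\varphi_n\ge0$. Suppose that $\int\varphi_n\,d\nu=O(c_n)$, and that $\sup_{h\ge\delta}\varphi_n=O(c_n)$ for each fixed $\delta>0$. Then
$$\int\varphi_n(y)\,K(x_n,dy)=\int\varphi_n\,d\nu+o(c_n).$$

*Proof.* (a) Along rays from the origin, $h\sim r^2$ and $\partial_rh\sim2r$, uniformly in the direction. For small $u$, the set $\{h<u\}$ lies in $B$. The claims follow from polar coordinates and the assumptions on $k$.

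(b) The limit follows from $R(\beta)=\mathbb EF(\xi/\beta)$ and (a), by dominated convergence if $I<\infty$ and by Fatou's lemma otherwise. Restricting the integral defining $R$ to $\{h<u\}$ gives the second claim.

For the third, convexity gives $f(s)-f(t)\le2(t/s-1)f(s/2)$ for $0<s<t$. Hence
$$R(\beta)-R(\beta')\le2(\beta'/\beta-1)R(\beta/2).$$
By (a), $F(2u)\le CF(u)$ for all $u>0$, so $R(\beta/2)\le CR(\beta)$.

(c) Given $\eta>0$, choose $\delta$ so that $|k(x_n,y)/k(0,y)-1|\le\eta$ on $\{h<\delta\}$ for large $n$. This set contributes an error at most $\eta\int\varphi_n\,d\nu$. Its complement contributes $O(c_n)\|K(x_n,\cdot)-\nu\|=o(c_n)$. ∎

The table in Section 2.2 follows. For $d=1$, use (b) with $I=\pi\sqrt\tau$. For $d=2$, use $r_n=\int_0^\infty F(u)T_n(T_n+u)^{-2}du$ and $F(u)\sim\pi k_0u$. For $d\ge3$, apply monotone convergence to $r_n/T_n=\int(T_n+h)^{-1}d\nu$.

Define
$$U_j(x,u)=\int_{\{h\ge u\}}A_j(x,y)K(x,dy),\qquad e_j(x)=\int A_j(x,y)K(x,dy).$$
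Counting the probability that crosses the level $u$ in each direction gives
$$P_{j+1}(u)=P_j(u)-\mathbb E\big[K(X_j,\{h<u\});\,h(X_j)\ge u\big]+\mathbb E\big[U_j(X_j,u);\,h(X_j)<u\big]. \tag{7}$$
We call the two expectations the *downward flow* and the *upward flow*.

## 6. Proof of Theorem 4

Measure time backwards from $n$ by $t_j=(n-j)\rho_n$. For fixed $L<1+a$, the *window* is the set of $j$ with $0\le t_j\le L$. In the window, $j/n$ and $\beta_j/\beta_n$ are bounded away from zero for large $n$. Moreover, uniformly in the window,
$$r_j/\rho_n=\mu(t_j)+o(1). \tag{8}$$
For $a<\infty$, this follows from $jr_j\to a$ and $j\rho_n=1+a-t_j+o(1)$. For $a=\infty$, we have $j/n\to1$, hence $\beta_j/\beta_n\to1$, and Lemma 8(b) applies.

We use Scheffé's lemma in the following form. Suppose that the $n$th of a sequence of probability measures dominates a measure with density $g_n$. If $\liminf g_n\ge g$ almost everywhere and $\int g=1$, then the sequence converges to $g$ in total variation. Indeed, $\int(g-g_n)_+\to0$ by dominated convergence.

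### 6.1 The case $I=\infty$ or $a=0$

By Lemma 8(b),
$$(\beta_ns_n^2)^\kappa=\frac{\beta_n^\kappa r_n}{k_0}\cdot\frac{\rho_n}{r_n}\to\infty.$$
Let $u=u_n$ be any sequence with $F(u)/\rho_n\to z\in(0,\infty)$. Then $u\asymp s_n^2$, so $\beta_ju\to\infty$ uniformly in the window.

**Step 1: the probability of crossing upwards.** We claim that
$$U_j(x,u)=r_j+o(\rho_n), \tag{9}$$
uniformly over $j$ in the window and $h(x)\le u$.

For fixed $\delta$ and large $n$, on $\{h\ge\delta\}$ we have $A_j(x,\cdot)\le f(\beta_j\delta/2)=O(\rho_n)$, by Lemma 8(b) and (8). By Lemma 8(c), it is enough to prove (9) with $\nu$ in place of $K(x,\cdot)$.

Fix $\eta\in(0,1)$ and $M>2$. Since $A_j(x,y)\ge f(\beta_jh(y))$, the integral is at least
$$r_j-F(\eta u)-f(\eta\beta_ju)F(u).$$
Splitting at the levels $(1+\eta)u$ and $Mu$ shows that it is at most
$$F((1+\eta)u)-F(u)+f(\eta\beta_ju)F(Mu)+R\big((1-1/M)\beta_j\big).$$
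Subtract $r_j$, divide by $\rho_n$, and let $n\to\infty$. Then let $\eta\downarrow0$ and $M\uparrow\infty$. Lemma 8(a,b) gives (9).

**Step 2: the law of $h(X_j)$.** By Lemma 8(a), and since $X_j\to0$ in probability, the downward flow is $z\rho_nP_j(u)+o(\rho_n)$. So (7)–(9) give, uniformly in the window,
$$P_{j+1}(u)=\big[1-\rho_n(z+\mu(t_j))\big]P_j(u)+\rho_n\mu(t_j)+o(\rho_n).$$
Let $j_*$ be the first index of the window. Iterating over its $O(1/\rho_n)$ steps gives
$$P_j(u)=P_{j_*}(u)\,e^{-\int_{t_j}^L(z+\mu)}+\int_{t_j}^L\mu(s)\,e^{-\int_{t_j}^s(z+\mu)}ds+o(1).$$

Now let $L\uparrow1+a$. If $a>0$, then $\int_0^L\mu\to\infty$ and the first term vanishes. If $a=0$, a union bound over the proposals gives
$$1-P_{j_*}(u)\le\mathbb P(h(X_0)<u)+Cj_*\rho_n=C(1-L)+o(1),$$
with $C$ independent of $L$. In both cases we obtain, uniformly in any fixed window,
$$P_j(u)=G(t_j,z)+o(1),\qquad G(t,z)=\mathbb E\big[e^{-z(S-t)}\mid S>t\big]. \tag{10}$$

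**Step 3: total variation.** Decompose according to the last accepted proposal. This shows that the law of $X_n/s_n$ dominates the measure with density
$$g_n(y)=\mathbf 1_B(s_ny)\sum_{j<n}s_n^d\,\mathbb E\big[k(X_j,s_ny)A_j(X_j,s_ny)\big]\prod_{l=j+1}^{n-1}\big(1-e_l(s_ny)\big).$$
Fix $y\ne0$ and take $u=h(s_ny)$, so that $z=\omega|y|^d$. By (9) and Lemma 8(a),
$$e_l(s_ny)=z\rho_n+r_l+o(\rho_n).$$
For $j$ in a window, the product is therefore $e^{-zt_j}\mathbb P(S>t_j)+o(1)$. Since $A_j(X_j,s_ny)=1$ when $h(X_j)\ge u$, the expectation is at least $k_0G(t_j,z)-o(1)$, by (10).

As $k_0s_n^d=\rho_n$, these lower bounds form a Riemann sum. Letting the window grow gives
$$\liminf_ng_n(y)\ge\int_0^{1+a}\mathbb E\big[e^{-zS};\,S>t\big]\,dt=\mathbb E\big[Se^{-S\omega|y|^d}\big].$$
The right side integrates to one over $\mathbb R^d$. Scheffé's lemma proves (i).

### 6.2 The case $I<\infty$ and $a>0$

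By (8) and Lemma 8(b), $\beta_js_n^2=b(t_j)+o(1)$ uniformly in the window. Note also that $\int f(b(t)|y|^2)\,dy=\mu(t)$.

**Step 1: the limit process does not explode.** Given $S$, the values $b(t)$ for $t\le S$ lie in a compact subset of $(0,\infty)$. The following estimates are uniform on that set.

Put $v=|x|^2$ and $\chi=\xi/b(t)$. Then
$$J_t(x,y)=\mathbb P\big(|y|^2-v<\chi\le|y|^2\big).$$
The total jump rate is at most $\omega\,\mathbb E(v+\chi)^\kappa$, which is locally bounded in $x$.

Outward jumps contribute to the drift of $|x|^2$ at most
$$\omega\,\mathbb E\Big[\chi\big((v+\chi)^\kappa-(v\vee\chi)^\kappa\big)\Big]\le Cv^\kappa\,\mathbb E[\chi;\chi\le v]+Cv\,\mathbb E\chi^\kappa.$$
This is locally bounded, and is $o(v^{\kappa+1})$ as $v\to\infty$. For large $v$, inward jumps contribute
$$-\int_{|y|^2<v}\big(1-f(b(t)|y|^2)\big)(v-|y|^2)\,dy\le-cv^{\kappa+1}.$$

So the drift of $|x|^2$ is bounded above. By Dynkin's formula, the probability of leaving the ball of radius $M$, from a fixed starting point, is $O(M^{-2})$. Since the rates are bounded on each ball, the process does not explode.

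**Step 2: convergence of the path.** Realise the annealing chain with independent copies $\xi_j$ of $\xi$, accepting the proposal $Z_j$ exactly when
$$h(Z_j)<h(X_j)+\xi_j/\beta_j.$$
Call step $j$ a *reset* if $h(Z_j)<\xi_j/\beta_j$. Such a proposal is accepted whatever the current state.

We have $e_j(x)=\mathbb EK(x,\{h<h(x)+\xi/\beta_j\})$. Since $\mathbb E\xi^\kappa<\infty$, Lemma 8(a) and dominated convergence give, for fixed $y$ and uniformly in the window,
$$\frac{e_j(s_ny)}{\rho_n}=\bar e_{t_j}(y)+o(1), \tag{11}$$
where
$$\bar e_t(y)=\omega\,\mathbb E\Big(|y|^2+\frac\xi{b(t)}\Big)^\kappa=\mu(t)+\int J_t(y,y')\,dy'.$$

Record the last reset before time $n$ and all later accepted proposals. Let their steps be $j_0<\dots<j_N<n$, and let their locations be $x_i=s_ny_i$. Then $X_n=x_N$. Replace each $j_i$ by a time $u_i$ chosen uniformly in $(t_{j_i}-\rho_n,\,t_{j_i}]$.

Put $j_{N+1}=n$. On records with all $x_i\in B$, the density of $(u_i,y_i)_{0\le i\le N}$ is
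$$\frac{\mathbb Ek(X_{j_0},x_0)}{k_0}f(\beta_{j_0}h(x_0))\prod_{i=1}^N\frac{k(x_{i-1},x_i)}{k_0}\Big[A_{j_i}(x_{i-1},x_i)-f(\beta_{j_i}h(x_i))\Big]\prod_{i=0}^N\ \prod_{j_i<l<j_{i+1}}\big(1-e_l(x_i)\big).$$
Fix $N$, the points $y_i$, and times $1+a>u_0>\dots>u_N>u_{N+1}=0$. By (11), this density converges to
$$f\big(b(u_0)|y_0|^2\big)\prod_{i=1}^NJ_{u_i}(y_{i-1},y_i)\;\exp\Big(-\sum_{i=0}^N\int_{u_{i+1}}^{u_i}\bar e_t(y_i)\,dt\Big).$$

Since $S$ has density $\mu(t)e^{-\int_0^t\mu}$, this is exactly the path density in the construction of $\Pi_{f,a}$. By Step 1, its total mass, summed over $N$, is one. Scheffé's lemma gives convergence of the record in total variation. Taking the last location proves that the law of $X_n/s_n$ converges to $\Pi_{f,a}$.

Finally let $a=\infty$, so that $b=I^{2/d}$ is constant. The process with rates $f(b(|y|^2-|x|^2)_+)\,dy$ is the $J$-process, restarted at rate one from the density $f(b|y|^2)$. Conditioning on the last restart shows that it converges to $\Pi_{f,\infty}$ from every starting point. So $\Pi_{f,\infty}$ is its unique stationary law. For $f(t)=e^{-t}$ we have $b=\pi$, and $e^{-\pi|y|^2}$ satisfies detailed balance. ∎

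## 7. Proof of Theorem 5

Write $u=\varepsilon_n$ and $T=T_n$, and put
$$H(u)=\int_{\{h\ge u\}}\frac{d\nu}h,\qquad\Phi=\frac{TH(u)}{F(u)},\qquad\Lambda=\log\frac uT.$$
We must show that $P_n(u)\sim\Phi$. We first collect some consequences of the hypotheses.

- Since $r_n\ge cT^\kappa$, we have $u/T\to\infty$.
- Hence $TH(u)\le2r_n$ for large $n$, and so $\Phi\to0$.
- By Lemma 8(a), $H(u)\ge c(1+u^{\kappa-1})$. In particular $T=o(\Phi)$.
- For fixed $\eta\in(0,1)$, $H(\eta u)\le H(u)+F(u)/(\eta u)\le C_\eta H(u)$.

Below, $n/4\le j\le n$, so that $T_j\asymp T$. All estimates are uniform in $j$.

**Downward flow.** The ratio $K(x,\{h<u\})/F(u)$ is bounded. It is arbitrarily close to $1$ on $\{h<\delta\}$ if $\delta$ is small and $n$ is large. For fixed $\delta$, Corollary 2(c) gives $P_j(\delta)=O(T)=o(\Phi)$. Hence the downward flow is
$$(1+o(1))F(u)P_j(u)+o(TH(u)). \tag{12}$$

**A preliminary bound.** For $h(x)<u\le h(y)$ we have
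$$A_j(x,y)=\frac{T_j}{T_j+h(y)-h(x)}.$$
Lemma 8(c) gives $\int_{\{h\ge u\}}h(y)^{-1}K(x,dy)\sim H(u)$, uniformly over $h(x)<u$. Split the integral defining $U_j$ at the level $2u$, and use the density bound of Lemma 8(a) below that level. This gives
$$U_j(x,u)\le CT\big(H(u)+u^{\kappa-1}\Lambda\big)\qquad\text{for }h(x)<u. \tag{13}$$

Fix $\eta\in(0,1/2)$. The estimates (12) and (13) also apply at the level $\eta u$. Insert them in (7) and iterate from $\lceil n/4\rceil$. The initial term is at most $e^{-cnF(\eta u)}$. This decays faster than any power of $n$, so it is $o(\Phi)$. Hence, for $n/2\le j\le n$,
$$P_j(\eta u)\le C_\eta\big(\Phi+T\Lambda/u\big)=o(1). \tag{14}$$

**Upward flow.** Let $n/2\le j\le n$. By (13) and (14), the contribution of states with $\eta u\le h(x)<u$, divided by $TH(u)$, is at most
$$C_\eta\Big(\Phi+\frac{T\Lambda}u\Big)\Big(1+\frac{u^{\kappa-1}\Lambda}{H(u)}\Big)\le C'_\eta\Big(\Phi+\frac{T\Lambda^2}u\Big)\to0.$$
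Here we used $u^{\kappa-1}/H(u)\le C$ and $\Phi u^{\kappa-1}/H(u)\le CT/u$.

States with $h(x)<\eta u$ have total probability $1-o(1)$, by (14). For these states,
$$U_j(x,u)=(1+O(\eta)+o(1))\,T_jH(u).$$
Since $\eta$ is arbitrary, the upward flow is $(1+o(1))T_jH(u)$.

**Conclusion.** Uniformly for $n/2\le j<n$, equation (7) now reads
$$P_{j+1}(u)=\big[1-(1+o(1))F(u)\big]P_j(u)+(1+o(1))T_jH(u).$$
Iterate from $\lceil n/2\rceil$. The initial term is again $o(\Phi)$. The ratio $T_j/T$ is bounded, and it tends to $1$ when $n-j=O(1/F(u))$, because $1/F(u)=o(n)$. Summing the geometric weights gives $P_n(u)\sim TH(u)/F(u)=\Phi$. ∎

## References

1. S. Rubenthaler, T. Rydén, M. Wiktorsson, *Fast simulated annealing in $\mathbb R^d$ and an application to maximum likelihood estimation in state-space models*, arXiv:math/0609353 (2006).
2. S. Rubenthaler, T. Rydén, M. Wiktorsson, journal version of [1], Stochastic Process. Appl. 119 (2009), 1912–1931.
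3. T. Guilmeau, E. Chouzenoux, V. Elvira, *Simulated annealing: a review and a new scheme*, hal-03275401 (2021).
4. C. J. P. Bélisle, *Convergence theorems for a class of simulated annealing algorithms on $\mathbb R^d$*, J. Appl. Probab. 29 (1992), 885–895.
5. M. Gerber, L. Bornn, *Improving simulated annealing through derandomization*, arXiv:1505.03173; and *Convergence results for a class of time-varying simulated annealing algorithms*, arXiv:1511.07304.
6. H. Nishimori, J. Inoue, *Convergence of simulated annealing by the generalized transition probability*, arXiv:cond-mat/9801206.
7. C. Bouttier, I. Gavra, *Convergence rate of a simulated annealing algorithm with noisy observations*, J. Mach. Learn. Res. 20 (2019), 1–45.
8. D. Márquez, *Convergence rates for annealing diffusion processes*, Ann. Appl. Probab. 7 (1997), 1118–1139.
9. W. Tang, X. Y. Zhou, *Simulated annealing from continuum to discretization: a convergence analysis via the Eyring–Kramers law*, arXiv:2102.02339.
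10. A. Zhigljavsky, A. Žilinskas, *Stochastic Global Optimization*, Springer, 2008.
11. S. Meyn, R. L. Tweedie, *Markov Chains and Stochastic Stability*, 2nd ed., Cambridge University Press, 2009.
12. N. H. Bingham, C. M. Goldie, J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.
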